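\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\SH}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}

\begin{document}

\title{Bernstein's inequality for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The measures $\mu$ on the circle for which trigonometric polynomials satisfy Bernstein's inequality in $L^p_\mu$, $0<p<\infty$, are characterized. This answers a question of Totik with no hypothesis on the weight. The inequality does not depend on $p$. It is equivalent to a lower estimate for the Christoffel functions, and to a bound on the oscillation of the weighted Green functions induced by the averages of $\mu$. As an application, a smooth weight that vanishes exponentially on a compact set is shown to satisfy the inequality if and only if the set is porous.
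\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T=\R/2\pi\mathbb{Z}$, and let $\TT_n$ denote the space of complex trigonometric polynomials of degree at most $n$. By a measure we mean a nonzero finite positive Borel measure on $\T$. The closed arc with center $x$ and radius $r$ is denoted by $B(x,r)$. A measure $\mu$ is doubling if $\mu(B(x,2r))\le C\mu(B(x,r))$ for all $x$ and $r$.

This paper concerns the measures $\mu$ for which, for a given $0<p<\infty$, Bernstein's inequality
\begin{equation}\label{B}
\|T'\|_{L^p_\mu}\le Cn\|T\|_{L^p_\mu},\quad T\in\TT_n,\quad n\in\N,
\end{equation}
holds with a constant $C=C(\mu,p)$. It was proved for all doubling weights by Mastroianni and Totik~\cite{MT} when $p\ge1$, and by Erd\'elyi~\cite{E} when $p<1$. Totik then asked which general weights satisfy \eqref{B}; see the introduction of \cite{BT}.

The closest earlier work is that of Bondarenko and Tikhonov~\cite{BT}. They established \eqref{B} for a class of nondoubling weights, a model being $\exp(-|\sin x|^{-\alpha})$, and for the products of these weights with doubling ones. The weights in their class have finitely many zeros, and all derivatives of their logarithms obey bounds of analytic type. They also showed that \eqref{B} fails for certain weights that decrease monotonically and very rapidly to a zero. To our knowledge, no necessary and sufficient condition has been found, and it has not been decided whether \eqref{B} depends on $p$.

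To state the answer, consider the Christoffel functions
$$
\lambda_{n,p}(x)=\inf\left\{\int_\T|T|^p\,d\mu:\ T\in\TT_n,\ T(x)=1\right\},
$$
and write
$$
Q(x,r)=\log\frac1{\mu(B(x,r))}\in(-\infty,\infty],\qquad Q_n(x)=Q\left(x,\frac1n\right).
$$
For $s>0$, let $\SH_s$ be the class of $2\pi$-periodic subharmonic functions $v\not\equiv-\infty$ on $\C$ such that $v(z)-s|\im z|$ is bounded above. Define
$$
V_n(z)=\sup\left\{v(z):\ v\in\SH_n,\ v\le Q_n\text{ on }\R\right\},\quad z\in\C.
$$
The functions $v$ in this supremum are called $n$-admissible. Thus $V_n$ is the weighted Green function of the external field $Q_n$, a standard object of potential theory~\cite{ST}. It involves neither $p$ nor polynomials, and it sees $\mu$ only through its averages at the scale $1/n$.

\begin{theorem}\label{th:main}
Let $\mu$ be a measure. Then the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{B} holds for some $0<p<\infty$;
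\item[\rm(ii)] \eqref{B} holds for all $0<p<\infty$;
\item[\rm(iii)] for some (equivalently for each) $0<p<\infty$ there exists $C>0$ such that
\begin{equation}\label{N}
\mu\left(B\left(x,\tfrac1n\right)\right)\le C\lambda_{n,p}(x),\quad x\in\T,\quad n\in\N;
\end{equation}
\item[\rm(iv)] $\displaystyle\sup_{n\in\N}\ \sup_{|z-\zeta|\le1/n}|V_n(z)-V_n(\zeta)|<\infty$.
\end{itemize}
\end{theorem}

For doubling weights the two sides of \eqref{N} are comparable~\cite{MT}. Theorem~\ref{th:main} says that one half of this estimate is exactly Bernstein's inequality. If $\mu$ has infinite support and $\varphi_j$ are its orthonormal polynomials on the unit circle, then $1/\lambda_{n,2}(x)=\sum_{j=0}^{2n}|\varphi_j(e^{ix})|^2$. Hence \eqref{B} holds for any given $p$ if and only if
$$
\sup_{n,x}\ \mu\left(B\left(x,\tfrac1n\right)\right)\sum_{j=0}^{2n}|\varphi_j(e^{ix})|^2<\infty.
$$

The plan of the proof comes from the work of Pel\'aez and R\"atty\"a~\cite{PR} on derivatives in Bergman spaces. They replace an irregular weight by its averages over Carleson squares. The averaged weight induces an equivalent norm and is essentially constant on hyperbolic discs, so estimates for derivatives become local. Here arcs of length $1/n$ take the place of Carleson squares; for doubling weights such averages already appear in~\cite{MT}. Without doubling, the averages $e^{-Q_n}$ need not be essentially constant at the scale $1/n$, and (iv) asks this of their envelopes $e^{-V_n}$ instead. The counterpart of \cite[Theorem~4]{PR} is the following result.

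\begin{theorem}\label{th:average}
Let $\mu$ be a measure and $0<p<\infty$. Then \eqref{B} holds if and only if there exists $a>0$ such that the weights $W_n(x)=n\int_\T e^{-an|x-t|}\,d\mu(t)$ satisfy
\begin{equation}\label{W}
\frac1n\max_\T|T|^pW_n\lesssim\int_\T|T|^pW_n\,dx\asymp\int_\T|T|^p\,d\mu,\quad T\in\TT_n,\quad n\in\N.
\end{equation}
\end{theorem}

Three further ingredients are needed. The first is a bootstrap argument that passes from polynomials to subharmonic functions, and so removes the dependence on $p$. The second uses (iv) at all scales simultaneously to recover $\mu$ from its averages. The third deduces a bound for derivatives from a bound for values at real points.

Some of the tools are classical. Localization by powers of the Dirichlet kernel is a technique of Nevai~\cite{Ne}. Rounding the distribution function of a Riesz measure is familiar from the Beurling--Malliavin theory~\cite{Ko}. Weighted Green functions have long been used to estimate Bernstein factors for regular exponential weights~\cite{LL}.

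Condition (iv) has explicit consequences. The first one extends to all measures the restriction on the rate of vanishing found in \cite{BT} for monotone weights.

\begin{corollary}\label{co:necessary}
If a probability measure $\mu$ satisfies \eqref{B}, then its support is $\T$ and
$$
\log\frac{e}{\mu(B(x,r/2))}\le C\log\frac{e}{\mu(B(x,r))},\quad x\in\T,\quad0<r\le1.
$$
In particular, $\mu(B(x,r))\ge\exp(-Cr^{-\beta})$ for some $\beta>0$.
\end{corollary}

Next, let $E$ be a nonempty compact proper subset of $\T$, and put $\delta(x)=\operatorname{dist}(x,E)$. The set $E$ is porous if there exists $\kappa\in(0,1)$ such that $\max_{B(x,r)}\delta\ge\kappa r$ for all $x\in\T$ and $0<r\le\pi$. The weights below are understood to vanish on $E$.

\begin{theorem}\label{th:porous}
Let $0<p,\alpha<\infty$. Then the following statements hold:
\begin{itemize}
\item[\rm(i)] Let $\sigma$ be a doubling measure, and let $\psi\in C^2(\T\setminus E)$ satisfy $\psi\asymp\delta^{-\alpha}$ and $|\psi''|\lesssim\delta^{-\alpha-2}$. Then $d\mu=e^{-\psi}d\sigma$ satisfies \eqref{B} if and only if $E$ is porous.
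\item[\rm(ii)] The measure $d\mu=\exp(-\delta^{-\alpha})\,dx$ satisfies \eqref{B} if and only if $E$ is finite.
\end{itemize}
\end{theorem}

A function as in (i) always exists: take $\psi(x)=(x-a)^{-\alpha}+(b-x)^{-\alpha}$ on each complementary arc $(a,b)$. If $E$ is the ternary Cantor set, then $e^{-\psi}$ satisfies \eqref{B} while $\exp(-\delta^{-\alpha})$ does not. The logarithms of these two weights are comparable, and they obey the same upper bound for the first derivative. Thus such information cannot replace the potential theory in Theorem~\ref{th:main}. The case $p=\infty$ is not considered in this paper.

Section~\ref{sec:lemmas} contains auxiliary results. Condition (iv) is studied in Section~\ref{sec:green}, where Corollary~\ref{co:necessary} is also obtained. The proofs of Theorems~\ref{th:main} and~\ref{th:average} are completed in Section~\ref{sec:average}, and Theorem~\ref{th:porous} is proved in Section~\ref{sec:porous}.

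We write $a\lesssim b$ if $a\le Cb$ for a constant independent of the degree, the functions and the points involved, and $a\asymp b$ if also $b\lesssim a$. Functions on $\T$ are regarded as periodic functions on $\R$. For real $x$ and $y$, the quantity $|x-y|$ is their distance modulo $2\pi$. The open disc with center $z$ and radius $r$ is $D(z,r)$.

\section{Basic lemmas on subharmonic functions}\label{sec:lemmas}

For $n,k\in\N$, consider the test functions
$$
F_{n,k}(z)=\Bigg(\frac1{2n+1}\sum_{j=-n}^ne^{ijz}\Bigg)^k\in\TT_{kn}.
$$
For real $x$ and $y$ they satisfy
\begin{equation}\label{F}
F_{n,k}(0)=1,\quad F_{n,k}'(0)=0,\quad F_{n,k}(iy)\ge1,\quad|F_{n,k}(x)|\le\frac{C(k)}{(1+n|x|)^{k}}.
\end{equation}

We use the following form of the two-constants theorem; see \cite[Section~4.3]{Ra}.

\begin{letterlemma}\label{le:two}
For each $\kappa\in(0,1)$ there exists $\theta=\theta(\kappa)\in(0,1)$ with the following property. Let $u$ be subharmonic in $D(z,3R)$ and $u\le M$ there, where $M\ge0$. If $u\le0$ on a segment of length $\kappa R$ in $\overline{D(z,2R)}$, then $u\le\theta M$ on $\overline{D(z,2R)}$.
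\end{letterlemma}

Let $v\in\SH_n$. The restriction of $v$ to $\T$ is integrable, and we denote its Poisson integral at the height $y>0$ by $P_yv$. Put
$$
v^\sharp(x+iy)=P_{|y|}v(x)+n|y|,\quad y\ne0,
$$
and $v^\sharp=v$ on $\R$. The maximum principle, applied to $v-n|y|$ in the variables $e^{\pm iz}$, gives
\begin{equation}\label{PL}
v(z)\le v^\sharp(z)\le\sup_\R v+n|\im z|.
\end{equation}
It follows that $v^\sharp\in\SH_n$, and that $v^\sharp$ is $n$-admissible whenever $v$ is. Its Riesz measure $\nu$ is supported on $\R$. Since a periodic harmonic function that is even in $y$ and $O(1+|y|)$ is constant, we have
\begin{equation}\label{Riesz}
v^\sharp(z)=c+\int_\T\log\left|2\sin\frac{z-t}2\right|d\nu(t),\qquad\nu(\T)=2n.
\end{equation}
In particular, $v^\sharp(x+iy)$ increases with $|y|$.

\begin{lemma}\label{le:crude}
Let $v\in\SH_n$, $R>0$ and $\kappa\in(0,1)$. If each real interval of length $4R$ contains a segment of length $\kappa R$ on which $v\le b$, then
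$$
v(z)\le b+n\left(C(\kappa)R+|\im z|\right),\quad z\in\C.
$$
\end{lemma}

\begin{proof}
Let $M=\sup_\R v-b$. By \eqref{PL} it suffices to show that $M\le C(\kappa)nR$, so assume that $M>0$. For real $x$ we have $v-b\le M+3nR$ in $D(x,3R)$. Lemma~\ref{le:two} yields $M\le\theta(M+3nR)$, and the assertion follows.
\end{proof}

There is an arc $J$ of length $1/n$ with $\mu(J)>0$, and $Q_n\le-\log\mu(J)$ on $J$. Hence Lemma~\ref{le:crude} shows that $V_n$ is bounded above on each horizontal strip. Moreover, $V_n\ge-\log\mu(\T)$ on $\C$ and $V_n\le Q_n$ on $\R$.

\begin{lemma}\label{le:shift}
Condition {\rm(iv)} of Theorem~\ref{th:main} holds if and only if there exists $C>0$ such that
\begin{equation}\label{G1}
V_n(z)\le Q_n(x)+C,\quad x\in\R,\quad|z-x|\le\tfrac1n,\quad n\in\N.
\end{equation}
In that case there exists $A\ge1$ such that
\begin{equation}\label{G}
|V_n(z)-V_n(\zeta)|\le A(1+n|z-\zeta|),\quad z,\zeta\in\C,\quad n\in\N.
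\end{equation}
\end{lemma}

\begin{proof}
Since $V_n\le Q_n$ on $\R$, (iv) implies \eqref{G1}. Conversely, assume \eqref{G1}. If $v$ is $n$-admissible and $h\in\C$ satisfies $|h|\le1/n$, then $v(\cdot+h)-C$ is $n$-admissible. Therefore $V_n(z+h)\le V_n(z)+C$ for all $z$. This gives (iv), and \eqref{G} follows by iteration.
\end{proof}

The next lemma approximates a subharmonic function by a polynomial.

\begin{lemma}\label{le:atom}
For each $0<p<\infty$ there exists $k_0=k_0(p)\in\N$ with the following property. Given $n\in\N$, $v\in\SH_n$ and $x_0\in\R$, there exists $T\in\TT_{k_0n}$ such that
$$
|T(x_0+3i/n)|^p\ge e^{v^\sharp(x_0+3i/n)},\qquad
|T(x)|^p\le\frac{C(p)\,e^{v^\sharp(x+i/n)}}{(1+n|x-x_0|)^2},\quad x\in\R.
$$
\end{lemma}

\begin{proof}
Let $N=\lceil n/p\rceil$ and $u=v^\sharp+(pN-n)|y|$. As in \eqref{Riesz}, $u/p$ is a constant plus the potential of a measure $\nu$ on $[0,2\pi)$ of mass $2N$. Put
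$$
t_j=\inf\{t\in[0,2\pi]:\nu([0,t])\ge j\},\qquad S(z)=\prod_{j=1}^{2N}\sin\frac{z-t_j}2.
$$
Then $S\in\TT_N$, and $\eta(t)=\#\{j:t_j\le t\}-\nu([0,t])$ satisfies $|\eta|\le1$ and $\eta(2\pi)=0$. An integration by parts shows that
$$
h(z):=\log|S(z)|-\frac{u(z)}p=c+\frac12\re\int_0^{2\pi}\eta(t)\cot\frac{z-t}2\,dt,\quad y=\im z>0.
$$
Consequently
$$
|\nabla h(z)|\le\frac14\int_0^{2\pi}\left|\sin\frac{z-t}2\right|^{-2}dt=\frac\pi{\sinh y}\le\frac\pi y.
$$
Join $x+i/n$ to $z_0=x_0+3i/n$ by two vertical segments and a horizontal one at the height $3/n+|x-x_0|$. Integration along this path gives
$$
h(x+i/n)-h(z_0)\le\pi+2\pi\log(3+n|x-x_0|).
$$
Multiply $S$ by a constant so that $h(z_0)=0$. The zeros of $S$ are real, and hence
$$
|S(x)|^p\le|S(x+i/n)|^p\lesssim(1+n|x-x_0|)^{7p}e^{u(x+i/n)}.
$$
Also $v^\sharp\le u\le v^\sharp+p|y|$. By \eqref{F}, the polynomial $T=SF_{n,k}(\cdot-x_0)$ has the required properties if $(k-7)p\ge2$.
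\end{proof}

Finally, we need the Green function of a gap. Let $\Gamma=(c-a,c+a)$ with $0<a\le1$, and let $g$ be the Green function of $\C\setminus[-1,1]$ with pole at infinity. Then
$$
G_\Gamma(z)=2g\left(\frac{\cos\frac{z-c}2}{\cos\frac a2}\right)
$$
is nonnegative, belongs to $\SH_1$ and vanishes on $\T\setminus\Gamma$. For $|t|<a$ we have
$\sinh\frac{G_\Gamma(c+t)}2=\big(\sin\frac{a-t}2\sin\frac{a+t}2\big)^{1/2}/\cos\frac a2$, and therefore
\begin{equation}\label{gap}
\tfrac12\sqrt{a^2-t^2}\le G_\Gamma(c+t)\le2\sqrt{a^2-t^2},\quad|t|<a.
\end{equation}

\section{Weighted Green functions}\label{sec:green}

We begin with the necessity of (iv).

\begin{proposition}\label{pr:BG}
If \eqref{B} holds for some $0<p<\infty$, then \eqref{G1} holds.
\end{proposition}

\begin{proof}
Let $T\in\TT_{k_0n}$, where $k_0$ is that of Lemma~\ref{le:atom}, and put
$$
T^*(t)=\sum_{j=0}^\infty\frac{|T^{(j)}(t)|}{j!}\left(\frac7n\right)^j.
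$$
Iteration of \eqref{B} gives $\|T^{(j)}\|_{L^p_\mu}\le(Ck_0n)^j\|T\|_{L^p_\mu}$. The triangle inequality for $\|\cdot\|_{L^p_\mu}^{\min\{1,p\}}$ then yields $\|T^*\|_{L^p_\mu}\lesssim\|T\|_{L^p_\mu}$. If $x\in\R$ and $|z-x|\le6/n$, then $|T(z)|\le T^*(t)$ for all $t\in B(x,1/n)$ by Taylor's formula. Hence
\begin{equation}\label{complexN}
|T(z)|^p\mu\left(B\left(x,\tfrac1n\right)\right)\lesssim\int_\T|T|^p\,d\mu,\quad|z-x|\le\tfrac6n.
\end{equation}

Fix $n$, and let $M$ be the smallest nonnegative number such that $V_n(z)\le Q_n(x)+M$ whenever $x\in\R$ and $|z-x|\le3/n$. It is finite, because $V_n$ is bounded above on strips and $Q_n$ is bounded below. We must bound $M$ independently of $n$.

Let $v$ be $n$-admissible. Divide $\T$ into $7n$ equal arcs $J$ with centers $x_J$. Their length lies between $1/(2n)$ and $1/n$, so $J\subset B(t,1/n)$ for all $t\in J$. If $\mu(J)>0$, then $v^\sharp+\log\mu(J)$ is at most $0$ on $J$ and at most $M$ in $D(x_J,3/n)$. By Lemma~\ref{le:two} there is an absolute constant $\theta<1$ such that
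\begin{equation}\label{theta}
\mu(J)\,e^{v^\sharp(t+i/n)}\le e^{\theta M},\quad t\in J.
\end{equation}

Now let $x\in\R$, $|z-x|\le3/n$ and $x_0=\re z$, and take $T$ from Lemma~\ref{le:atom}. Then $e^{v(z)}\le e^{v^\sharp(x_0+3i/n)}\le|T(x_0+3i/n)|^p$. Therefore \eqref{complexN} and \eqref{theta} yield
$$
e^{v(z)}\mu\left(B\left(x,\tfrac1n\right)\right)\lesssim\int_\T|T|^p\,d\mu\lesssim\sum_J\frac{e^{\theta M}}{(1+n|x_J-x_0|)^2}\lesssim e^{\theta M}.
$$
Taking the supremum over $v$, $x$ and $z$, we get $M\le\theta M+C$. Thus $M\le C/(1-\theta)$.
\end{proof}

A single function $V_m$ carries no information on $\mu$ below the scale $1/m$. The next lemma obtains such information from the functions $V_l$ with $l>m$. The point is that a deep hole in $\mu$ forces the square root growth \eqref{gap} on $V_l$, which \eqref{G} forbids.

\begin{lemma}\label{le:hole}
Assume \eqref{G}. For each $\e\in(0,1)$ there exists $C_\e=C(\e,A)$ such that
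$$
Q(c,\e r)\le V_m(c)+C_\e\Big(1+mr+\big(Q(c,r)-V_m(c)\big)^+\Big)
$$
for all $c\in\R$, $0<r\le1$ and $m\in\N$.
\end{lemma}

\begin{proof}
Let $\gamma=(24A)^{-2}$. By iteration it suffices to consider $\e=1-\gamma$. Put $b=V_m(c)$ and $H=1+mr+(Q(c,r)-b)^+$, and assume that $H<\infty$. Let $K=K(A)\ge1/\gamma$ be a constant to be fixed later, and let $l=\lceil KH/r\rceil$. Then
$$
KH\le lr\le2KH,\qquad l\ge2m,\qquad1/l\le\gamma r.
$$
The arc $B(c,r)$ is covered by at most $3KH$ arcs of radius $1/l$ centered in it. Hence there exists $x_1\in B(c,r)$ such that
\begin{equation}\label{heavy}
V_l(x_1)\le Q_l(x_1)\le b+H+\log(3KH).
\end{equation}

Assume, on the contrary to what we want to prove, that
$$
Q(c,(1-\gamma)r)>b+(A+4K)H.
$$
Let $\Gamma$ be the open arc with center $c$ and radius $(1-2\gamma)r$. On $\Gamma$, \eqref{G} and \eqref{gap} give
$$
V_m+(l-m)G_\Gamma\le b+AH+4KH<Q(c,(1-\gamma)r)\le Q_l.
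$$
On $\T\setminus\Gamma$ the left-hand side equals $V_m$, and $V_m\le Q_m\le Q_l$. Thus $v+(l-m)G_\Gamma$ is $l$-admissible for each $m$-admissible $v$. It follows that $V_l\ge V_m+(l-m)G_\Gamma$.

Let $x_2$ be the point of $B(c,(1-3\gamma)r)$ nearest to $x_1$. Then $|x_1-x_2|\le3\gamma r$, and $G_\Gamma(x_2)\ge\frac12\sqrt\gamma\,r$ by \eqref{gap}. Using \eqref{G} for $V_m$ and $V_l$, together with \eqref{heavy}, we obtain
$$
b-AH+\tfrac14\sqrt\gamma\,lr\le V_l(x_2)\le b+H+\log(3KH)+A+3A\gamma\,lr.
$$
Since $3A\gamma=\frac18\sqrt\gamma$ and $lr\ge KH$, this implies
$$
\tfrac18\sqrt\gamma\,K\le2A+2+\log(3K).
$$
That is false if $K$ is large enough, and the lemma is proved.
\end{proof}

\begin{proposition}\label{pr:GN}
If \eqref{G} holds, then \eqref{N} holds for each $0<p<\infty$.
\end{proposition}

\begin{proof}
Let $T\in\TT_n\setminus\{0\}$ and $m=\lceil p\rceil n$. The function $|T(y)|^p\mu(B(y,1/m))$ is upper semicontinuous on $\T$, so it attains its maximum $s>0$ at some point $y_0$. Then $v=p\log|T|-\log s$ is $m$-admissible, and
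$$
v(y_0)=V_m(y_0)=Q_m(y_0).
$$
By \eqref{G} we have $v\le V_m\le v(y_0)+2A$ in $D(y_0,1/m)$, that is, $|T|\le e^{2A/p}|T(y_0)|$ there. The Schwarz lemma shows that $|T|\ge\frac12|T(y_0)|$ on $B(y_0,\e/m)$, where $\e=\frac14e^{-2A/p}$. Lemma~\ref{le:hole}, with $c=y_0$ and $r=1/m$, gives $\mu(B(y_0,\e/m))\gtrsim\mu(B(y_0,1/m))$. Therefore
\begin{equation}\label{s}
s\lesssim\int_\T|T|^p\,d\mu.
\end{equation}

Given $x\in\R$, choose $x_1\in B(x,1/n)$ such that $\mu(B(x,1/n))\le\lceil p\rceil\mu(B(x_1,1/m))$. By \eqref{G},
$$
v(x)\le V_m(x)\le Q_m(x_1)+A(1+\lceil p\rceil).
$$
Hence $|T(x)|^p\mu(B(x,1/n))\lesssim s$. This and \eqref{s} give \eqref{N}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:necessary}]
By Proposition~\ref{pr:BG} and Lemma~\ref{le:shift}, \eqref{G} holds. The function $V_1$ is bounded on $\R$. Lemma~\ref{le:hole} with $m=1$ and $\e=\frac12$ therefore gives $Q(x,r/2)\lesssim1+Q(x,r)$, which is the asserted inequality.

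Suppose that the support of $\mu$ had a gap. Take $x$ in the gap at a small distance $3r/4$ from one of its endpoints. Then $Q(x,r)<\infty=Q(x,r/2)$, a contradiction. Hence the support is $\T$, and $\inf_x\mu(B(x,1))>0$. The last assertion follows by iteration.
\end{proof}

\section{Averaged weights}\label{sec:average}

In this section $0<p<\infty$ is fixed, and $k\in\N$ satisfies $kp\ge2$. We first show that \eqref{N} allows us to replace $\mu$ by its averages.

\begin{proposition}\label{pr:NW}
If \eqref{N} holds, then \eqref{W} holds for some $a>0$.
\end{proposition}

\begin{proof}
Let $T\in\TT_n$ and $m=(k+1)n$. Apply \eqref{N} to $TF_{n,k}(\cdot-x)\in\TT_m$ to get
$$
|T(x)|^p\mu\left(B\left(x,\tfrac1m\right)\right)\lesssim\int_\T\frac{|T(t)|^p\,d\mu(t)}{(1+n|t-x|)^2},\quad x\in\R.
$$
Divide $\T$ into $13m$ equal arcs $J$ with centers $x_J$. Their length is less than $1/(2m)$. If $t\in J$ and $h$ is real with $|h|\le1/(2m)$, then $J\subset B(t+h,1/m)$. Consequently
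$$
\int_\T|T(t+h)|^p\,d\mu(t)\lesssim\sum_J\int_\T\frac{|T(t)|^p\,d\mu(t)}{(1+n|t-x_J|)^2}\lesssim\int_\T|T|^p\,d\mu.
$$
Translations preserve $\TT_n$. By iteration there exists $a_0>0$ such that
\begin{equation}\label{translation}
e^{-a_0n|h|}\int_\T|T|^p\,d\mu\lesssim\int_\T|T(t+h)|^p\,d\mu(t)\lesssim e^{a_0n|h|}\int_\T|T|^p\,d\mu,\quad|h|\le\pi.
\end{equation}
Take $a=a_0+1$. Multiplying \eqref{translation} by $ne^{-an|h|}$ and integrating in $h$, we obtain the equivalence of the integrals in \eqref{W}.

Finally, apply \eqref{N} to $T(\cdot-j/n)$ at the point $x+j/n$, and use \eqref{translation}. This gives
\begin{align*}
|T(x)|^pW_n(x)&\lesssim n\sum_{|j|\le\pi n}e^{-a|j|}\,|T(x)|^p\mu\left(B\left(x+\tfrac jn,\tfrac1n\right)\right)\\
&\lesssim n\sum_{|j|\le\pi n}e^{-|j|}\int_\T|T|^p\,d\mu,
\end{align*}
which proves the remaining inequality in \eqref{W}.
\end{proof}

The weights $W_n$ are essentially constant at the scale $1/n$. The next proof shows that a polynomial with too large a derivative would produce a peak too narrow for \eqref{W}.

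\begin{proposition}\label{pr:WB}
If \eqref{W} holds for some $a>0$, then \eqref{B} holds.
\end{proposition}

\begin{proof}
Fix $n$, and put $m=(k+1)n$, $N=(k+1)m$ and $\rho=W_N^{1/p}$. Then $\rho>0$ and
\begin{equation}\label{rho}
\rho(x)\le e^{bN|x-y|}\rho(y),\qquad b=a/p.
\end{equation}
Write $\|U\|_*=\max_\T|U|\rho$. By \eqref{W},
\begin{equation}\label{star}
\|U\|_*^p\lesssim N\int_\T|U|^p\rho^p\,dx,\quad U\in\TT_N.
\end{equation}
Let $\Lambda$ be the best constant in the inequality $\|U'\|_*\le\Lambda N\|U\|_*$, $U\in\TT_m$. We claim that $\Lambda\lesssim1$. To prove this we may assume that $\Lambda\ge\max\{1,2b\}$.

Take an extremal polynomial, multiply it by a suitable constant, and pass to its real part. This gives a real $U\in\TT_m$ and a point $x_0$ such that
$$
\|U\|_*\le1,\qquad\|U'\|_*=U'(x_0)\rho(x_0)=\Lambda N.
$$
Both \eqref{rho} and \eqref{star} are homogeneous in $\rho$, so we may assume that $\rho(x_0)=1$. By \eqref{rho}, $U'(x)\le U'(x_0)e^{bN|x-x_0|}$ for all $x$. Hence $|U''(x_0)|\le b\Lambda N^2$.

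Consider
$$
R=U'(x_0)U-U(x_0)U',\qquad S(x)=\frac{R(x)}{e^{i(x-x_0)}-1}.
$$
Since $R\in\TT_m$ and $R(x_0)=0$, we have $S\in\TT_m$. Moreover,
$$
|S(x_0)|=|U'(x_0)^2-U(x_0)U''(x_0)|\ge\Lambda^2N^2-b\Lambda N^2\ge\tfrac12\Lambda^2N^2.
$$
On the other hand, $\|R\|_*\le2\Lambda N$, and so $\|R'\|_*\le2\Lambda^2N^2$. The first bound gives $|S(x)|\rho(x)\le\pi\Lambda N/|x-x_0|$ for all $x$. The second, together with \eqref{rho} and the mean value theorem, gives $|S(x)|\rho(x)\lesssim\Lambda^2N^2$ for $|x-x_0|\le1/N$. Thus
$$
|S(x)|\rho(x)\lesssim\Lambda^2N^2\min\left\{1,\frac1{\Lambda N|x-x_0|}\right\},\quad x\in\T.
$$
Apply \eqref{star} to $SF_{m,k}(\cdot-x_0)\in\TT_N$ and divide by $(\Lambda N)^{2p}$. We obtain
$$
1\lesssim\int_\R\min\left\{1,\frac1{\Lambda|s|}\right\}^p\frac{ds}{(1+|s|)^2}.
$$
The integral tends to zero as $\Lambda\to\infty$, and the claim follows.

Now let $T\in\TT_n$ and $x\in\T$. The polynomial $U=TF_{n,k}(\cdot-x)$ belongs to $\TT_m$, and $U'(x)=T'(x)$ by \eqref{F}. The claim and \eqref{star} yield
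$$
|T'(x)|^pW_N(x)\lesssim n^p\|U\|_*^p\lesssim n^{p+1}\int_\T\frac{|T(t)|^pW_N(t)}{(1+n|t-x|)^2}\,dt.
$$
Integration in $x$ gives $\int_\T|T'|^pW_N\,dx\lesssim n^p\int_\T|T|^pW_N\,dx$. Since $T,T'\in\TT_N$, the equivalence in \eqref{W} turns this into \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:average}]
If \eqref{B} holds for some $p$, then (iv) holds by Proposition~\ref{pr:BG} and Lemma~\ref{le:shift}. If (iv) holds, then \eqref{N} holds for all $p$ by Lemma~\ref{le:shift} and Proposition~\ref{pr:GN}. For each fixed $p$, \eqref{N} implies \eqref{W} by Proposition~\ref{pr:NW}, and \eqref{W} implies \eqref{B} by Proposition~\ref{pr:WB}. Both theorems follow.
\end{proof}

\section{Weights vanishing on a compact set}\label{sec:porous}

We set $\psi=\infty$ on $E$. Since $\sigma$ is doubling, there exists $\beta>0$ such that
\begin{equation}\label{doubling}
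\sigma(B(x,r))\lesssim\left(1+\frac{|x-y|}r\right)^\beta\sigma(B(y,r)),\qquad\sigma(B(x,r))\gtrsim r^\beta,\quad0<r\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:porous}{\rm(i)}]
Assume first that $E$ is porous with constant $\kappa$. By Theorem~\ref{th:main} and Lemma~\ref{le:shift} it suffices to verify \eqref{G1}. We may take $n$ large, because \eqref{G1} holds with some constant for each fixed $n$.

Let $v$ be $n$-admissible, $x\in\R$ and $|z-x|\le1/n$. Put $\psi^*(y)=\sup_{B(y,1/n)}\psi$, and fix an integer $k\ge\beta$. By \eqref{F} and \eqref{doubling}, the function
$$
u=v+\log\sigma\left(B\left(x,\tfrac1n\right)\right)+\log|F_{n,k}(\cdot-\re z)|-C\in\SH_{(k+1)n}
$$
satisfies $u\le\psi^*$ on $\R$ for a suitable constant $C$. Let $x_0$ be a point where $\psi$ attains its minimum on $B(x,1/n)$, and put $d=\delta(x_0)>0$. We have $\mu(B(x,1/n))\le e^{-\psi(x_0)}\sigma(B(x,1/n))$ and $F_{n,k}(z-\re z)\ge1$. Hence it is enough to prove
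\begin{equation}\label{goal}
u(z)\le\psi(x_0)+C.
\end{equation}

Let $2/n\le\tau\le\kappa\pi/2$. By porosity, each arc of radius $2\tau/\kappa$ contains a point $y$ with $\delta(y)\ge2\tau$, and $\psi^*\lesssim\tau^{-\alpha}$ on $B(y,\tau)$. Lemma~\ref{le:crude} therefore gives
\begin{equation}\label{rough}
u(\zeta)\le C_1\left(\tau^{-\alpha}+n\tau+n|\im\zeta|\right),\quad\zeta\in\C.
\end{equation}
Choose $\Lambda\ge2$ and then $\eta>0$ so that $C_1(\Lambda^{-\alpha}+\Lambda\eta)\delta^{-\alpha}\le\psi$ on $\T\setminus E$.

If $nd\le\eta d^{-\alpha}$, take $\tau=\Lambda(d+1/n)$, which is small for large $n$. Then \eqref{rough} yields $u(z)\le\psi(x_0)+C_1(\Lambda+1)$, and \eqref{goal} holds.

Suppose now that $nd>\eta d^{-\alpha}$. Then $nd$ is large when $n$ is. By \eqref{rough} with $\tau=\kappa d/2$, we have $u\le Cnd$ in $D(x_0,d/4)$. On $B(x_0,d/2)$ we have $\psi\lesssim nd$ and $|\psi''|\lesssim n/d$, and hence also $|\psi'|\lesssim n$. By Taylor's formula, for a suitable $C_2$ the harmonic function
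$$
H(\zeta)=\psi(x_0)+C_2+\re\left(\psi'(x_0)(\zeta-x_0)+C_2\frac nd(\zeta-x_0)^2\right)
$$
dominates $\psi^*$ on $B(x_0,d/4)$. Thus $u-H\le0$ on the real diameter of $D(x_0,d/4)$, and $u-H\le Cnd$ in the whole disc. Since $|z-x_0|\le2/n\le d/8$, the harmonic measure of the semicircle, seen from $z$ in its half-disc, is $O(|\im z|/d)$. It follows that $u(z)\le H(z)+C\le\psi(x_0)+C$. This proves \eqref{goal}, and hence \eqref{B}.

Conversely, assume \eqref{B}, and normalize $\sigma$ so that $\mu(\T)=1$. Then \eqref{G} holds, and $E$ has empty interior by Corollary~\ref{co:necessary}. Suppose that $E$ is not porous, and let $\Lambda\ge1$ be a large number to be fixed later. There exist arcs $B(c,r)$, with $r$ arbitrarily small, such that
$$
d:=\max_{B(c,r)}\delta=\frac r\Lambda.
$$
Indeed, take an arc on which $\delta$ is extremely small compared with the radius, choose $c\notin E$ in its middle half, and shrink an arc centered at $c$ until equality holds. All constants below are independent of $\Lambda$ and $r$.

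The arc $B(c,r)$ contains an arc of length $d/2$ on which $\delta\ge d/2$. By Corollary~\ref{co:necessary} and \eqref{doubling},
$$
Q(c,r/2)\lesssim1+Q(c,r)\lesssim d^{-\alpha}.
$$
Let $n=\lceil C_3d^{-\alpha}/r\rceil$ and $\Gamma=(c-r,c+r)$. There exists $x_1\in B(c,r/2)$ with $Q_n(x_1)\le Q(c,r/2)+\log(nr+1)$, while $nG_\Gamma(x_1)\ge nr/3$ by \eqref{gap}. Hence, for a large enough constant $C_3$, the maximum $s$ of $nG_\Gamma-Q_n$ on $\T$ is positive. It is attained at some $x\in\Gamma$, because $Q_n\ge0$. The function $nG_\Gamma-s$ is $n$-admissible and equals $Q_n$ at $x$. Therefore
$$
V_n(x)=Q_n(x)\le2nr\le4C_3d^{-\alpha}.
$$

Observe that $nd\asymp d^{-\alpha}/\Lambda$, so $nd\ge1$ if $r$ is small. Take $c'\in E$ with $|x-c'|\le d$. Then $Q(c',2d)\le Q_n(x)=V_n(x)$, and $|V_n(c')-V_n(x)|\le2And$. Lemma~\ref{le:hole} gives, for each $\e\in(0,1)$,
$$
Q(c',2\e d)\le\left(4C_3+\frac{C(\e)}\Lambda\right)d^{-\alpha}.
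$$
But $\delta\le2\e d$ on $B(c',2\e d)$, and so $Q(c',2\e d)\ge c_0(\e d)^{-\alpha}-C$ for some $c_0>0$. Choose $\e$ with $c_0\e^{-\alpha}>4C_3+2$, then $\Lambda>C(\e)$, and finally let $r\to0$. This gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:porous}{\rm(ii)}]
If $E$ is finite, then it is porous. Smoothing the finitely many corners of $\delta^{-\alpha}$ changes the weight by a factor bounded above and below, so (i) applies.

Let $E$ be infinite. By Corollary~\ref{co:necessary} we may assume that it has empty interior. Then it has complementary arcs $(c-d,c+d)$ with $d$ arbitrarily small. Put $\lambda=d^{-\alpha-1}$. By convexity,
\begin{equation}\label{corner}
\delta(c+t)^{-\alpha}\ge d^{-\alpha}+\alpha\lambda|t|,\quad|t|<d.
\end{equation}
Fix a function $\phi$ on $\R$, of class $C^2$ away from the origin, such that $\phi(s)\le\alpha|s|$ for all $s$, with equality for $|s|\le\frac14$, and $\phi(s)=-1$ for $|s|\ge\frac12$. Let $f$ be the periodic function given by $f(t)=d^{-\alpha}\phi(t/d)$ on $[-\pi,\pi]$. Its second differences $\Delta_sf(t)=f(t+s)+f(t-s)-2f(t)$ satisfy
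$$
\Delta_sf(t)\ge-C\lambda\min\{s^2/d,d\},\qquad\Delta_sf(0)=2\alpha\lambda s\quad\text{for }0<s\le d/4.
$$
Inserting these estimates into
$$
P_yf(t)-f(t)=\frac1\pi\int_0^\infty\frac{y\,\Delta_sf(t)}{s^2+y^2}\,ds,
$$
we obtain
\begin{equation}\label{poisson}
P_yf-f\ge-C_4\lambda y,\qquad P_yf(0)\ge\frac{\alpha\lambda y}\pi\log\left(1+\frac{d^2}{16y^2}\right)-C\lambda y.
\end{equation}

Let $n=\lceil C_4\lambda\rceil$. The first inequality in \eqref{poisson} shows that the distributional Laplacian of $P_{|y|}f(t)+n|y|$, which is supported on $\R$, is nonnegative. Hence
$$
v(c+t+iy)=P_{|y|}f(t)+n|y|+d^{-\alpha}+\log n-C_5
$$
belongs to $\SH_n$. It is $n$-admissible for a suitable constant $C_5$. For $|t|\le d/2$ this follows from \eqref{corner}. For $|t|\ge d/2$ it follows from $f(t)=-d^{-\alpha}$ and $Q_n\ge\log(n/2)$.

On the other hand, $V_n(c)\le Q_n(c)\le d^{-\alpha}+\log n+C$. The second inequality in \eqref{poisson} now gives
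$$
V_n(c+i/n)-V_n(c)\ge c_0\log(nd)-C
$$
for some $c_0>0$. Since $nd\asymp d^{-\alpha}\to\infty$ as $d\to0$, condition (iv) of Theorem~\ref{th:main} fails, and so does \eqref{B}.
\end{proof}

\end{document}
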